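\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bounded Index Property in every finite cover]{Aspherical manifolds which have Bounded Index Property in every finite cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

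\begin{abstract}
Let $X$ be a compact aspherical $3$-manifold, or a compact aspherical polyhedron with virtually compact special fundamental group. We show that all finite covers of $X$ have Jiang's Bounded Index Property if and only if $\pi_1(X)$ does not virtually retract onto $F_2\times\Z$.
\end{abstract}
\maketitle

\section{Introduction}

Nielsen theory divides the fixed points of a selfmap $f$ of a compact connected polyhedron $X$ into \emph{fixed point classes}, and assigns to each class $\F$ a homotopy invariant integer $\ind(f,\F)$ (see Section \ref{sec:facts} or \cite{J83}). A class is \emph{essential} if its index is not zero. We call
$$\ex(f):=\sum_{\F\text{ essential}}\bigl(|\ind(f,\F)|-1\bigr)$$
the \emph{excess} of $f$. The Lefschetz and Nielsen numbers satisfy $|L(f)|\le N(f)+\ex(f)$. Jiang \cite{J98} proved that $\ex(f)\le-2\chi(X)$ on graphs and surfaces with $\chi(X)<0$.

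The first three properties below come from \cite{J98,ZY20}. The last one records the full strength of Jiang's inequality.

\begin{defn}
$X$ has the \emph{Bounded Index Property (BIP)} if one constant bounds $|\ind(f,\F)|$ for all selfmaps $f$ and all classes $\F$. It has \emph{BIPH} (resp.\ \emph{BIPHE}) if this holds for homeomorphisms (resp.\ homotopy equivalences). It has \emph{strong BIP} if one constant bounds $\ex(f)$ for all selfmaps $f$.
\end{defn}

Jiang \cite{J98} asked whether asphericity implies BIP or BIPH. Positive answers for arbitrary selfmaps are known for infra-solvmanifolds \cite{Mc92}; for graphs and surfaces \cite{K97,J98,JWZ11}; and for wedges of surfaces and certain products (see \cite{WZZ25}). For homeomorphisms or homotopy equivalences there are results on geometric $3$-manifolds \cite{JW92,Z12} and on products of negatively curved manifolds \cite{ZY20}.

Zhang and Zhao \cite{ZZ23} answered the question negatively: if $\Sigma_2$ is the closed orientable surface of genus two, then $\Sigma_2\times S^1$ fails BIP and $\Sigma_2\times T^2$ fails BIPH. Their first construction works whenever $\pi_1(X)$ retracts onto $F_2\times\Z$, where $F_2$ is free of rank two. This leaves the following.

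\begin{ques}
Which aspherical polyhedra have BIP? Is a retraction onto $F_2\times\Z$ the only obstruction?
\end{ques}

We answer this, up to finite covers, for all aspherical $3$-manifolds, and in every dimension for groups that are virtually compact special in the sense of Haglund and Wise.

\begin{thm}\label{thm1}
Let $X$ be a compact aspherical $3$-manifold, or a compact aspherical polyhedron with virtually compact special fundamental group. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] Every finite cover of $X$, including $X$ itself, has strong BIP.
\item[(b)] A finite index subgroup of $\pi_1(X)$ retracts onto a copy of $F_2\times\Z$. On the corresponding cover, every integer is the index of a fixed point class.
\end{enumerate}
A closed aspherical $3$-manifold satisfies {\rm(b)} if and only if some orientable finite cover has a Seifert piece with hyperbolic base whose regular fibre is nonzero in the rational homology of that cover.
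\end{thm}

The proof rests on two further results.

\begin{thm}\label{thm2}
On a closed aspherical $3$-manifold, the excess of homotopy equivalences is bounded. In particular, every such manifold has BIPHE and BIPH.
\end{thm}

A group is \emph{toral relatively hyperbolic} if it is torsion-free and hyperbolic relative to finitely many finitely generated abelian subgroups.

\begin{thm}\label{thm3}
Every compact aspherical polyhedron whose fundamental group is virtually toral relatively hyperbolic has strong BIP.
\end{thm}

Thus, among closed aspherical geometric $3$-manifolds, only those modelled on $\mathbb H^2\times\mathbb R$ can fail BIP, and $\Sigma_2\times T^2$ has the least dimension of a closed aspherical manifold without BIPH. Theorem \ref{thm3} applies, for example, to compact cores of cusped hyperbolic manifolds of finite volume in all dimensions. Finite covers cannot be removed from Theorem \ref{thm1}, although they can for right-angled Artin groups; see Remark \ref{rem:examples}. Our bounds are not explicit.

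Most of the work lies in Theorem \ref{thm3}. As in Sela's work \cite{S99}, an endomorphism becomes injective on one of its iterated images. That image varies with the endomorphism and need not be finitely presented. We define indices on it by a congruence, and bound them through its Grushko and JSJ decompositions. The train track argument in Section \ref{sec:free} adapts that of Bestvina and Handel \cite{BH92}, which also underlies \cite{J98}; see \cite{CT94,DV96} for automorphisms of free products and for endomorphisms of free groups. Our use of canonical representatives follows an idea of Delzant \cite{De95} and Dahmani \cite{D06}.

\section{Facts on fixed point classes}\label{sec:facts}

\subsection{Fixed point classes of an endomorphism}

Let $\phi$ be an endomorphism of a group $G$, and write $\ad_g(x)=gxg^{-1}$. A \emph{lifting} of $\phi$ is a formal product $s=gt$ with $g\in G$, and we put $\phi_s=\ad_g\circ\phi$. The group $G$ acts on liftings by $x(gt)x^{-1}=xg\phi(x)^{-1}t$. The orbits $[s]$ are the \emph{classes} of $\phi$. Note that
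\begin{equation}\label{eq:shift}
[gt]=[\phi(g)t].
\end{equation}

Suppose that $G$ has \emph{type F}, that is, $G=\pi_1(X)$ for a compact aspherical polyhedron $X$. If $\phi$ is induced by a lifting $\tilde f$ of $f:X\to X$ to the universal cover, then $gt$ stands for $g\circ\tilde f$, and the classes of $\phi$ are the possibly empty fixed point classes of $f$. The index of $[s]$ depends only on $\phi_s$, and we denote it by $\ind(\phi_s)$. Put
$$\RT(\phi)=\sum_{[s]}\ind(\phi_s)[s],\qquad \|\phi\|=\sum_{[s]}|\ind(\phi_s)|,\qquad \ex(\phi)=\ex(f).$$
The \emph{Reidemeister trace} $\RT(\phi)$ is the alternating sum of the traces of $\phi$ on a finite free resolution of $\Z$ over $\Z G$; see \cite{J96}. The first three facts below are standard \cite{J83}.

\smallskip
(F1) For homomorphisms $a:G\to G'$ and $b:G'\to G$, we have $\ind(ab)=\ind(ba)$ and $\ex(ab)=\ex(ba)$.

\smallskip
(F2) If $G_1$ is a $\phi$-invariant normal subgroup of finite index, then $\ind(\phi_s|G_1)=[\fix\phi_s:G_1\cap\fix\phi_s]\ind(\phi_s)$. Hence
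$$\ex(\phi)\le\sum_{g\in G/G_1}\ex(\ad_g\circ\phi|G_1).$$
Every finite index subgroup contains a fully invariant one. So condition (a) of Theorem \ref{thm1} holds for $X$ once it holds for a finite cover.

\smallskip
(F3) An endomorphism $a$ of $\Z^r$ has $|\det(1-a)|$ essential classes, all of index $\pm1$. If this number is not zero, there are no other classes. For a fibre-preserving map of a torus bundle $p$ with aspherical base, an essential class $[s]$ lies over an essential class $[\bar s]$, and
$$|\ind(\phi_s)|=[\fix\bar\phi_{\bar s}:p_*\fix\phi_s]\cdot|\ind(\bar\phi_{\bar s})|.$$
Over a given essential class $[\bar s]$ with fibre map $a$, these subgroup indices add up to $|\det(1-a)|$.

\smallskip
(F4) On a compact surface with $\chi<0$ we have $\ex(f)\le-2\chi$ \cite{J98}. Call a class $[s]$ of a homeomorphism \emph{exceptional} if $\fix\phi_s\ne1$ or $s$ preserves a boundary line of the universal cover. The number of essential exceptional classes is bounded in terms of $\chi$.

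Indeed, after an isotopy to standard form, each nonempty class is connected and $\fix\phi_s$ is the image of its fundamental group. An essential class other than a point or an arc contains a piece of the Nielsen--Thurston decomposition or a boundary circle of such a piece \cite{JG93,JWZ11}. Finally, a lifting that preserves a boundary line and its orientation has $\fix\phi_s\neq1$, and the liftings that reverse a given line lie in at most two classes.

\subsection{A sum formula for actions on trees}

Let $G$ act cocompactly on a simplicial tree $T$. Let $\Phi:T\to T$ send vertices to vertices and edges to edge paths, with $\Phi(gx)=\phi(g)\Phi(x)$. We call $\Phi$ a \emph{$\phi$-equivariant map}. A lifting $s=gt$ acts on $T$ as $g\Phi$. Let $n(s,e)$ be the algebraic number of times the path $s(e)$ crosses the edge $e$.

\begin{lem}\label{lem:tree}
If all vertex and edge stabilizers have type F, then
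\begin{equation}\label{eq:tree}
\RT(\phi)=\sum_{(s,v)}\ind(\phi_s|G_v)[s]-\sum_{(s,e)}n(s,e)\ind(\phi_s|G_e)[s].
\end{equation}
The sums run over the $G$-orbits of pairs such that $s$ fixes the vertex $v$, respectively $s(e)$ crosses $e$.
\end{lem}

\begin{proof}
The terms of the exact sequence $0\to C_1(T)\to C_0(T)\to\Z\to0$ have finite free resolutions, and traces are additive. The diagonal entry of $\Phi_*$ on a summand $\Z[G/G_\sigma]$ is a signed sum of maps, one for each occurrence of the orbit of $\sigma$ in $\Phi(\sigma)$. Each of these maps is induced from the corresponding endomorphism of $G_\sigma$, so its trace is the image of the Reidemeister trace of that endomorphism.
\end{proof}

Suppose now that $\Phi$ sends each edge to an edge or a vertex, and that no lifting inverts an edge. Each orbit of vertices $v$ or edges $e$ preserved by $\Phi$ gives an endomorphism $\phi_v$ of $G_v$ or $\phi_e$ of $G_e$, up to inner automorphisms. Let $\per(\phi_v)$ be the number of essential classes of $\phi_v$ represented by a lifting that fixes an edge at $v$.

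\begin{lem}\label{lem:merge}
In this situation, \eqref{eq:tree} implies
$$\ex(\phi)\le\sum_v\bigl(\ex(\phi_v)+\per(\phi_v)\bigr)+\sum_e\|\phi_e\|.$$
\end{lem}

\begin{proof}
The fixed set of a lifting $s$ is empty or a subtree. If it is one vertex, then $[s]$ receives just one term of \eqref{eq:tree}. Otherwise, every nonzero vertex term that it receives is counted by some $\per(\phi_v)$. Now use the triangle inequality.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Here we assume Theorems \ref{thm2} and \ref{thm3}, whose proofs are independent of this section. Standard facts on $3$-manifolds can be found in \cite{AFW15}.

\begin{lem}\label{lem:retract}
Let $N\times\langle h\rangle\cong F_2\times\Z$ be a subgroup of $G$. Suppose that a finite index subgroup $G_1$ has homomorphisms $\alpha,\beta$ to free groups, with $\alpha(N\cap G_1)$ nonabelian and $\beta(\langle h\rangle\cap G_1)\ne1$. Then $G$ virtually retracts onto a copy of $F_2\times\Z$.
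\end{lem}

\begin{proof}
By M.~Hall's theorem, finitely generated subgroups of free groups are virtual retracts. After shrinking $G_1$, we may therefore assume that $\beta$ takes values in $\Z$. Choose $x,y\in N\cap G_1$ with noncommuting $\alpha$-images, and $1\ne z\in\langle h\rangle\cap G_1$. Then $\alpha(z)=1$. Shrinking $G_1$ again, while keeping $x,y,z$, we may assume that $\alpha$ takes values in $\langle\alpha(x),\alpha(y)\rangle\cong F_2$. Now $(\alpha,\beta)$ maps $\langle x,y,z\rangle$ isomorphically onto a finite index subgroup of $F_2\times\Z$. The preimage of this subgroup retracts onto $\langle x,y,z\rangle$.
\end{proof}

\begin{lem}\label{lem:raag}
Let $W$ be a torsion-free group that virtually embeds in a right-angled Artin group. For $1\ne h\in W$, some finite index subgroup $W_1$ has a homomorphism to a free group that is nontrivial on $\langle h\rangle\cap W_1$. For a nonabelian free subgroup $N$, there is such a homomorphism with nonabelian image on $N\cap W_1$.
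\end{lem}

\begin{proof}
We may assume that $W$ is a right-angled Artin group. Each standard generator is the stable letter of an HNN splitting whose edge group is a retract, hence separable. Every nontrivial element is hyperbolic in one of the corresponding trees.

Choose $x\ne1$ in the second derived subgroup of $N$, and such a tree $T$ in which $x$ is hyperbolic. The isometry group of a line is metabelian, so $N$ does not preserve the axis of $x$. Hence some $N$-conjugate $y$ of $x$ has a different axis. The convex hull $Y$ of the two axes contains finitely many $W$-orbits of pairs of adjacent edges. By separability, $Y$ immerses in $T/W_1$ for some normal subgroup $W_1$ of finite index. Under $W_1\to\pi_1(T/W_1)$, powers of $x$ and $y$ then go to elements with different axes, and these do not commute. The same argument with a single axis applies to $h$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
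Put $G=\pi_1(X)$.

(1) \emph{The two cases exclude each other.} This is the construction of \cite{ZZ23}. Choose an epimorphism $r:F_2\to\Z$. For $m\in\Z$, consider the endomorphism
$$(x,j)\mapsto\bigl(x,\ r(x)+(m+1)j\bigr)$$
of $F_2\times\Z$. It is induced by a selfmap of $(S^1\vee S^1)\times S^1$ over the identity of the graph. Only the liftings $(1,j)t$ can have fixed points, and these are all conjugate because $r$ is onto. The index of their class is therefore the Lefschetz number, which is $m$. By (F1), this index occurs on every compact aspherical polyhedron whose group retracts onto $F_2\times\Z$.

It remains to prove that (a) or (b) holds. By (F2), we may pass to finite covers.

(2) \emph{Special groups.} Let $G$ be virtually compact special. If $G$ contains $F_2\times\Z$, then Lemmas \ref{lem:retract} and \ref{lem:raag} give (b). A compact special group without $F_2\times\Z$ is hyperbolic relative to abelian subgroups, by a theorem of Genevois \cite{Ge21}. So in the remaining case Theorem \ref{thm3} gives (a).

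(3) \emph{$3$-manifolds without $F_2\times\Z$.} From now on $X$ is an orientable $3$-manifold. Suppose that $G$ contains no $F_2\times\Z$.

If $X$ is closed and $G$ is virtually solvable, we may assume that $X$ is a $3$-torus, a nontrivial circle bundle over the torus, or an Anosov torus bundle. In the last two cases the fibre subgroup is the kernel of $G\to H_1(G;\mathbb Q)$, so it is fully invariant. An essential class on a torus has trivial fixed subgroup. Hence (F3) shows that the excess is always zero, and the same holds in all further covers.

Otherwise, by geometrization, $X$ is cut along incompressible tori into geometrically finite hyperbolic pieces and pieces with virtually abelian group. By the combination theorem \cite{D03b}, $G$ is hyperbolic relative to torus and Klein bottle groups. Since $G$ is residually finite, it has a finite quotient in which these Klein bottle groups have nonabelian images. The kernel is toral relatively hyperbolic, and Theorem \ref{thm3} gives (a).

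(4) \emph{$3$-manifolds with $F_2\times\Z$.} If $X$ has nonempty boundary or a hyperbolic piece, then $G$ virtually embeds in a right-angled Artin group, by work of Agol, Liu, Przytycki and Wise (see \cite{PW18,AFW15}). So (b) holds.

Otherwise $X$ is closed and all its pieces are Seifert. After passing to a finite cover, each piece is a circle bundle over an orientable surface of genus at least two. This persists in further covers. Killing all fibres and all JSJ tori gives a quotient $\bar G$ of $G$. It is the free product of a free group and the groups of the capped-off base surfaces. These surface groups map onto $F_2$, so for every piece we have the homomorphism $\alpha$ of Lemma \ref{lem:retract}, with $h$ the fibre.

Suppose that (b) fails, and let $\phi$ be an endomorphism of $G$. If $\phi(G)$ has infinite index, then by Scott's core theorem it is the group of a compact aspherical $3$-manifold with boundary. So it virtually embeds in a right-angled Artin group. If some fibre had nontrivial image, Lemma \ref{lem:raag} would supply $\beta$, and (b) would hold. Thus $\phi$ kills all fibres. The two fibres in a JSJ torus generate a subgroup of finite index, so $\phi$ also kills these tori. Hence $\phi$ factors through the torsion-free hyperbolic group $\bar G$, and $\ex(\phi)$ is bounded by (F1) and Theorem \ref{thm3}.

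If $\phi(G)$ has finite index, then $\phi$ is injective, because $G$ is finitely generated, torsion-free and residually finite \cite{Hi77}. The manifold $X$ is covered neither by a torus bundle nor by the product of a surface and a circle, so $G$ is co-Hopfian \cite{WW94}. Thus $\phi$ is an automorphism, and Theorem \ref{thm2} bounds $\ex(\phi)$. The argument applies to all further covers, which proves (a).

(5) \emph{The criterion for closed manifolds.} Suppose that (b) holds, and pass to an orientable cover with a retraction onto $F_2\times\langle h\rangle$. Then $h$ is nonzero in rational homology. Its centralizer contains $F_2$, so a power of $h$ is conjugate to a power of the fibre of a Seifert piece with hyperbolic base. Conversely, a homologically nontrivial fibre supplies $\beta$, and a cover as in Step (4) supplies $\alpha$.
\end{proof}

\begin{rem}\label{rem:examples}
(1) The Salvetti complex of a right-angled Artin group has BIP if and only if the group is a free product of free abelian groups. Such free products are toral relatively hyperbolic. In every other case the defining graph has an induced path on three vertices, which gives a retraction onto $F_2\times\Z$.

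(2) BIP does not pass to finite covers. Let $M$ be the homology sphere obtained by splicing the trefoil and the figure-eight knot. It satisfies (b), by Step (4). A nontrivial finitely generated subgroup of infinite index in $\pi_1(M)$ has infinite abelianization. So, as in Step (4), every nontrivial endomorphism is an automorphism. By Theorem \ref{thm2}, $M$ itself has strong BIP.
\end{rem}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $\phi$ be an automorphism of $G=\pi_1(M)$. By (F2), we may pass to a fully invariant subgroup of finite index. If $G$ is virtually solvable, we may then assume that $M$ is a torus, or a torus bundle over a torus with characteristic fibre subgroup, and (F3) gives $\ex(\phi)=0$. Otherwise we may assume that $M$ is orientable, and that each JSJ piece is hyperbolic or a circle bundle over an orientable surface with $\chi<0$.

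There is a $\phi$-equivariant automorphism of the JSJ tree. Subdivide the edges that are inverted by a lifting; the new vertices contribute nothing in Lemma \ref{lem:merge}. We bound the remaining terms.

(1) For a hyperbolic piece, $\operatorname{Out}(G_v)$ is finite by Mostow--Prasad rigidity. So $\|\phi_v\|$ is bounded.

(2) For a torus, $\phi_e$ has finite order. This follows from Step (1) if the torus bounds a hyperbolic piece. Otherwise $\phi_e$ preserves two independent fibre classes up to sign. So $\|\phi_e\|\le4$.

(3) For a circle bundle, $\phi_v$ induces a mapping class $\bar\phi_v$ of the base, and has degree $\pm1$ on the fibre. By (F3), there are no essential classes if the degree is $1$. If the degree is $-1$, then over an essential class of index $i$ lie either two essential classes of index $\pm i$, or one of index $\pm2i$. The second case requires a nontrivial fixed subgroup in the base. So if $\bar\phi_v$ has $c$ essential exceptional classes, then
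$$\ex(\phi_v)\le2\ex(\bar\phi_v)+c,\qquad \per(\phi_v)\le2c.$$
Both quantities are bounded by (F4).
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Throughout this section $G$ is toral relatively hyperbolic, with peripheral subgroups $P_1,\dots,P_q$.

\subsection{Facts on relatively hyperbolic groups}

The group $G$ has type F \cite{D03a}. Its abelian subgroups are finitely generated, undistorted and of bounded rank. Its maximal abelian subgroups are malnormal, so commutation is transitive on $G\setminus\{1\}$ and nonabelian subgroups have trivial centralizer.

A \emph{splitting} will mean an action on a simplicial tree with abelian, possibly trivial, edge stabilizers. It is \emph{relative} to a family $\cE$ of subgroups if these are elliptic. A subgroup is \emph{universally elliptic} (relative to $\cE$) if it is elliptic in every splitting (relative to $\cE$). We use the following results.

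\smallskip
(G1) \cite{Gr05} Every coefficient-free system of equations in finitely many variables is equivalent over $G$ to a finite subsystem.

\smallskip
(G2) \cite{Hr10} A finitely generated undistorted subgroup of $G$ is relatively quasiconvex, and hence toral relatively hyperbolic.

\smallskip
(G3) \cite[\S7]{GL15} Let $G$ be nonabelian, with no nontrivial splitting relative to a finite family of maximal abelian subgroups. Then only finitely many outer automorphisms permute the conjugacy classes of this family.

\smallskip
(G4) (Canonical representatives \cite{RS95}, \cite[Theorem 3.3]{D09}.) Fix a finite triangular presentation $G=\langle x_i\mid w_j\rangle$, and let $\widetilde G=F*P_1*\dots*P_q\to G$ be the natural epimorphism, with $F$ free of finite rank. There is a finite set $C\subset\widetilde G$ such that every endomorphism $\rho$ of $G$ lifts to a homomorphism $\tilde\rho:F(x_i)\to\widetilde G$ sending each $w_j$ to a conjugate of an element of $C$.

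\smallskip
(G5) (The shortening argument \cite{RS94}, in the form of \cite[\S5]{GH19}, for the acylindrical action of $G$ on its relative Cayley graph.) Let $A\le G$ be one-ended and nonabelian, with a fixed finite generating set. After precomposition with a modular automorphism and conjugation in $G$, every embedding $A\to G$ sends the generators to elements of uniformly bounded relative length. Here elements of the $P_i$ have length at most one. A modular automorphism restricts to a conjugation on every nonabelian universally elliptic subgroup.

\smallskip
(G6) (Grushko and JSJ decompositions \cite[\S5 and Theorem 9.5]{GL17}.) Let $A\le G$ be finitely generated, and let $\cE$ be a family of abelian subgroups. There is a cocompact splitting relative to $\cE$, the \emph{JSJ tree}, such that every nonabelian subgroup that is universally elliptic relative to $\cE$ lies in a vertex group with the same property.

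Suppose that $\cE=\emptyset$ and that $A$ is one-ended, but neither abelian nor a closed surface group. Then the tree can be chosen minimal and of the following form. Edge groups are nontrivial and universally elliptic. Each edge joins a nonabelian vertex to an \emph{abelian vertex}, and the groups of the abelian vertices are distinct maximal abelian subgroups of $A$. A nonabelian vertex is either \emph{rigid}, meaning that its group is universally elliptic, or a \emph{surface vertex}. The group of a surface vertex is that of a compact surface with $\chi<0$. Its boundary subgroups are the incident edge groups, and they contain all its universally elliptic elements. In particular, a nontrivial element that fixes an edge fixes nothing outside the star of the abelian endpoint.

\subsection{Reduction to an injective endomorphism}

Fix an endomorphism $\phi$ of $G$. Applying (G1) to the words that represent elements of $\bigcup_i\ker\phi^i$, we see that these kernels stabilize. So $\phi$ is injective on $H=\phi^n(G)$ for some $n\geq1$. A \emph{return map} is an endomorphism $\psi=\ad_h\circ\phi^i$ of $G$ with $h\in H$ and $i\ge1$. It is injective on $H$, and $\psi^n(G)\subset H$.

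Let $\psi$ be an injective endomorphism of a finitely generated subgroup $J\le G$. An \emph{envelope} of $(J,\psi)$ is a group $\bar J\supset J$ of type F, with an endomorphism $\bar\psi$ extending $\psi$, such that $\bar\psi^i(\bar J)\subset J$ for some $i$. By \eqref{eq:shift}, $\psi$ and $\bar\psi$ have the same classes. For example, $(G,\phi)$ is an envelope of $(H,\phi|H)$.

\begin{lem}\label{lem:envelope}
The trace $\RT(\bar\psi)$ does not depend on the envelope.
\end{lem}

\begin{proof}
We may replace $\psi$ by $\ad_g\circ\psi$ with $g\in J$, so it suffices to treat $\ind(\bar\psi)$. We use the classical device of reducing modulo a large prime.

Apply (G1) to the equations $w(z)=w(z')$, where $w$ ranges over the words in the generators of $J$ that represent $\psi$-periodic elements. It follows that one power of $\psi$ fixes all periodic elements. Hence $\fix\psi^p=\fix\psi$ for all large primes $p$. We claim that for these primes
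\begin{equation}\label{eq:modp}
\ind(\bar\psi^p)\equiv\ind(\bar\psi)\pmod p.
\end{equation}
Let $\Gamma=\langle\bar J,t\mid txt^{-1}=\bar\psi(x)\rangle=\hat J\rtimes\langle t\rangle$, where $\hat J=\bigcup_i t^{-i}Jt^i$. Let $M_j$ be the matrices of $\bar\psi$ on a finite free resolution. In the free abelian group on the conjugacy classes of $\Gamma$, the coefficient of $t^{-i}$ in $\sum_j(-1)^j\tr\bigl((t^{-1}M_j)^i\bigr)$ is $\ind(\bar\psi^i)$. This follows from the trace formula, because by \eqref{eq:shift} distinct classes stay distinct over $\hat J$.

Modulo $p$, the trace of the $p$-th power of a matrix over $\Z\Gamma$ is obtained from its trace by raising each group element to the $p$-th power. So it suffices to show that $(xt)^p=t^p$, with $x\in\hat J$, implies $x=1$. Such an $x$ commutes with $t^p$. It therefore lies in $J$, and in $\fix\psi^p=\fix\psi$. Then $x^p=1$, so $x=1$. This proves \eqref{eq:modp}.

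Given two envelopes and a large $p$, we can write the two $p$-th powers as $ab$ and $ba$, where $a$ and $b$ pass through $J$. By (F1) and \eqref{eq:modp}, the two values of $\ind(\bar\psi)$ agree modulo every large prime.
\end{proof}

We can thus define $\RT(\psi)$, $\ind(\psi_s)$ and $\ex(\psi)$ whenever an envelope exists. In particular, $\ex(\phi)=\ex(\phi|H)$.

\subsection{One-ended factors}

\begin{lem}\label{lem:rigid}
Let $A\le G$ be finitely generated and one-ended, and let $R\le A$ be finitely generated, nonabelian and universally elliptic. The restrictions to $R$ of embeddings $A\to G$ lie in finitely many conjugacy classes.
\end{lem}

\begin{proof}
Otherwise, take a sequence of embeddings with pairwise nonconjugate restrictions, normalized as in (G5). It defines an embedding of $A$ in an ultrapower $G^*$, with image in the subgroup generated by $G$ and the $P_i^*$. This subgroup is the amalgam of $G$ with the groups $P_i^*$ along the $P_i$. Indeed, a reduced word with fixed $G$-syllables is nontrivial in $G$ once its parabolic syllables are long enough, since an isolated component of a cycle of bounded relative length has bounded word length \cite[Lemma 2.27]{O06}. The amalgam gives a splitting of $A$, so $R$ is conjugate into $G$. Then almost all the restrictions are conjugate, a contradiction.
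\end{proof}

\begin{lem}\label{lem:factor}
Every endomorphism $\rho$ of $G$ factors as $G\xrightarrow{\pi}D\xrightarrow{\eta}G$, where $\pi$ is onto and $D$ has a splitting such that $\eta$ is injective on the vertex groups. The nonabelian vertex groups are finitely generated and have finitely many classes of nontrivial incident edge groups. Together with these edge groups, they belong to a finite list of isomorphism types depending only on $G$.
\end{lem}

\begin{proof}
Use (G4). Realize $\widetilde G$ by a complex $Y$ consisting of a rose with tori attached by arcs, and fix edge loops representing $C$. Let $Z\to Y$ be the cover corresponding to the image of $\tilde\rho$. Each $\tilde\rho(w_j)$ is freely homotopic in $Z$ to a closed lift $\gamma_j$ of one of the fixed loops. The graph $\bigcup_j\gamma_j$ has bounded size. Let $Z_i$ be its components, and let $U_l$ be the components of the preimage of the tori.

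Up to homotopy, $Z$ is a graph of spaces. Its vertex spaces are the $Z_i$, the $U_l$ and the remaining vertices. Its edge spaces are the components of the sets $Z_i\cap U_l$ and the midpoints of the remaining edges. Replace the fundamental group of each of these spaces by its image in $G$, and let $D$ be the group of the resulting graph of groups. The map $\pi_1(Z)\to G$ factors through an epimorphism onto $D$ that kills the $\gamma_j$. This gives $\pi$ and $\eta$. A nonabelian vertex group comes from some $Z_i$. This group and its nontrivial edge groups are determined by the combinatorial map $Z_i\to Y$, for which there are finitely many possibilities.
\end{proof}

\begin{prop}\label{prop:one}
There is a constant $B$, depending only on $G$, with the following property. If $A$ is a one-ended free factor of $H$ and $\psi$ is a return map with $\psi(A)\subset A$, then $(A,\psi|A)$ has an envelope and $\ex(\psi|A)\le B$.
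\end{prop}

\begin{proof}
The rank of $A$ is at most that of $G$. If $A$ is abelian or a closed surface group, use (F3) or (F4). Otherwise let $T$ be the tree of (G6). By acylindrical accessibility \cite{W02}, the graph $T/A$ has bounded size. The group $A$ maps onto the group of each capped-off surface, so the surfaces also have bounded Euler characteristic.

(1) \emph{An equivariant map.} Pulling back $T$ by $\psi$ gives a splitting of $A$. So the images under $\psi$ of edge groups and rigid vertex groups are elliptic in $T$. The action of a surface vertex group on $T$ through $\psi$ is dual to a possibly empty system of disjoint essential simple closed curves, each of which fixes an edge \cite[\S5]{GL17}. Refine $T$ to a tree $\hat T$ by cutting the surfaces into \emph{pieces} along these curves, with a new abelian vertex for each lift of a curve.

Define $\Phi:\hat T\to T$ as follows. Send a nonabelian vertex $v$ to the unique vertex fixed by $\psi(A_v)$. Let $a$ be an abelian vertex. If $\psi(A_a)$ fixes an abelian vertex, send $a$ there. If not, then no nontrivial element of $\psi(A_a)$ fixes an edge. So all neighbours of $a$ have the same image, and we send $a$ to it. The map $\Phi$ is $\psi$-equivariant and sends each edge to an edge or a vertex.

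Suppose that a nonabelian vertex $v$ is sent to a surface vertex. A universally elliptic element of $A_v$ has universally elliptic image, which therefore lies in a boundary subgroup. A nonabelian subgroup cannot consist of such elements, so $v$ is not rigid. Thus $v$ is a piece, and its boundary curves are sent to boundary elements. Since $\psi$ is injective, $\psi|A_v$ is induced by a finite covering of surfaces.

(2) \emph{The part of $T$ that survives iteration.} Let $T_i$ be the minimal subtree of $\psi^i(A)$, or its unique fixed vertex. These subtrees decrease, so their images in $T/A$ equal one subgraph $\Lambda$ for all $i\ge m$, say. Let $T^0$ be the component of the preimage of $\Lambda$ that contains $T_m$. Let $A^0$ be its stabilizer and $\hat T^0$ its preimage in $\hat T$. Then $\psi^m(A)\subset A^0$. The subtree $\Phi(\hat T^0)$ is invariant under $\psi^{m+1}(A)$, so it contains $T_{m+1}$. Hence every edge of $\Lambda$ is hit by an edge of $\hat T^0$, and every nonabelian vertex of $\Lambda$ is hit by a nonabelian vertex of $\hat T^0$.

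In particular, each surface of $\Lambda$ is finitely covered by a piece of a surface of $\Lambda$. Comparing Euler characteristics, we see that these coverings are homeomorphisms and match the pieces bijectively with the surfaces. Comparing the numbers of boundary circles, we see that no surface of $\Lambda$ was cut. So $\hat T^0=T^0$, and by counting, $\Phi$ permutes the vertices and the edges of $\Lambda$. Since $\Phi(T^0)$ meets $T^0$, we get $\Phi(T^0)\subset T^0$ and $\psi(A^0)\subset A^0$.

(3) \emph{The rigid vertices of $T^0$.} Let $R=A_v$ be a rigid vertex group of $T^0$. It is finitely generated, because $A$ and the edge groups are. By Step (2), some return map $\theta$, the composition of a power of $\psi$ with conjugation by an element of $A^0$, satisfies $\theta(R)\subset R$. By Lemma \ref{lem:rigid}, there are $i<j$ and $g\in G$ with $\theta^j=\ad_g\circ\theta^i$ on $R$. Composing with $\theta$ on either side shows that $g^{-1}\theta(g)$ centralizes $\theta^{i+1}(R)$. So $\theta(g)=g$. Therefore $g\in H$, and injectivity gives $\theta^{j-i}=\ad_g$ on $R$. Now $gRg^{-1}\subset R$. Since $A$ is malnormal in $H$ and a nonabelian group fixes at most one vertex of $T$, we obtain $g\in R$.

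It follows that $\theta(R)=R$, and that
$$\rho=(\ad_{g^{-1}}\circ\theta^{j-i})^n$$
is a return map with $\rho|R=\mathrm{id}$ and $\rho(G)\subset H$. It sends vertex groups of $T^0$ into vertex groups of $T^0$.

The edge groups of $T$ are undistorted in $G$, hence in $A$. So $R$ is undistorted in $A$: in the tree of spaces, replace each excursion from the vertex space by a path of proportional length in an edge space. Composing $\rho$ with a retraction $H\to A$ gives a homomorphism $G\to A$ that is the identity on $R$. Hence $R$ is undistorted in $G$. By (G2), it is toral relatively hyperbolic and has type F.

Consequently $A^0$ has type F. It is an envelope of $\psi^m(A)$, which is equivariantly isomorphic to $A$. So $(A,\psi|A)$ has an envelope, and $\ex(\psi|A)=\ex(\psi|A^0)$.

We have also shown that $\psi$ maps each nonabelian vertex group of $T^0$ \emph{onto} another one. The same holds for edge groups, since they are maximal abelian in the adjacent nonabelian vertex groups. Pulling back splittings by $\psi^m:A\to A^0$, we see that the edge groups and rigid vertex groups of $T^0$ are universally elliptic in $A^0$. Likewise, all nonabelian vertex groups are elliptic in every free splitting of $A^0$. As the edge groups are nontrivial, $A^0$ is one-ended.

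(4) \emph{There are finitely many isomorphism types of $R$, together with its incident edge groups in $T^0$, independently of $\phi$.} Factor $\rho=\eta\pi$ as in Lemma \ref{lem:factor}. The map $\pi$ is injective on $H$, and $\eta(D)\subset H$. Let $S$ be the minimal subtree for the action of $A^0$ on the tree of $D$. The group $R$ fixes a vertex $u$ of $S$. Put $K=D_u$, and let $\cE$ consist of the $K$-conjugates of the $D$-stabilizers of the edges of $S$ at $u$. There are finitely many types of pairs $(K,\cE)$. We make two observations.

First, if $U$ is a splitting of $K$ relative to $\cE$, then replacing the orbit of $u$ in $S$ by copies of $U$ gives a splitting $S_U$ of $A^0$. Hence $\pi(R)$ is universally elliptic in $K$ relative to $\cE$.

Second, let $T_H$ be the splitting of $H$ obtained by inserting $T$ in a free product decomposition $H=A*A'$. Then the action of $K$ on $T_H$ through $\eta$ is relative to $\cE$. To see this, note that some minimal refinement of $T^0$ maps equivariantly onto $S$, because the edge groups of $T^0$ are elliptic in $S$ \cite[Proposition 2.2]{GL17}. Its edge groups are nontrivial, as $A^0$ is one-ended. So each edge of $S$ is fixed by an element $c\ne1$ of $A^0$ that is elliptic in $T^0$. Then $\rho(c)$ is also elliptic, and its fixed set in $T_H$ is bounded. Thus every abelian subgroup of $H$ containing $\rho(c)$ is elliptic in $T_H$.

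Now fix a JSJ tree $U$ for each type $(K,\cE)$. By the first observation, $\pi(R)$ lies in a vertex group $V=K_w$ that is universally elliptic relative to $\cE$. By the second, $\eta(V)$ is elliptic in $T_H$. It contains $\rho(R)=R$, so it equals $R$. Thus $\pi:R\to V$ is an isomorphism, and the stabilizer of $w\in S_U$ is $R$.

Let $E$ be the group of an edge $[v,a]$ of $T^0$. We claim that some $x\in E\setminus\{1\}$ fixes an edge of $S_U$. If not, then $A_a$ fixes $w$, so $A_a=E$. The tree $T^0$ has no leaves, so there is a second edge $[a,v']$, with group $E'\subset E$. The group $E'$ lies in a nonabelian subgroup of $A_{v'}$ that is elliptic in $S_U$: take $A_{v'}$ if $v'$ is rigid, and the group of a suitable subsurface otherwise. This subgroup must fix $w$. So it lies in the abelian group $R\cap A_{v'}$, a contradiction.

Hence $\pi(E)$ is the centralizer in $V$ of an element $\pi(x)$ that either fixes an edge of $U$ at $w$, or lies in a member of $\cE$ whose only fixed point in $U$ is $w$. These edge groups and members of $\cE$ form finitely many $V$-conjugacy classes. This completes Step (4).

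(5) \emph{The bound.} Apply Lemma \ref{lem:merge} to $A^0$ and $T^0$. A rigid vertex group has no nontrivial splitting relative to its edge groups in $T^0$, since it is universally elliptic in $A^0$. By (G3) and Step (4), there are finitely many possibilities for the group and the outer class of $\psi_v$, and this class has finite order. So $\|\psi_v\|$ is bounded. At a surface vertex, $\psi_v$ is induced by a homeomorphism, and (F4) bounds $\ex(\psi_v)$ and $\per(\psi_v)$.

Each $\psi_e$ has finite order. Next to a surface vertex it is an automorphism of $\Z$. Next to a rigid vertex, a power of it is conjugation by an element that normalizes, hence centralizes, $A_e$. So $\|\psi_e\|\le2^{\operatorname{rank}A_e}$.

At an abelian vertex, $\ex(\psi_a)=0$. If $\psi_a$ has an essential class, then $\det(1-\psi_e)\neq0$ for every adjacent edge orbit preserved by $\Phi$. All classes of these $\psi_e$ are then essential, so $\per(\psi_a)\le\sum_e\|\psi_e\|$. Thus every term in Lemma \ref{lem:merge} is bounded, and so is the number of terms.
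\end{proof}

\subsection{Free products}\label{sec:free}

Let $k(J)$ be the number of factors, cyclic ones included, in a Grushko decomposition of $J$.

\begin{prop}\label{prop:free}
Let $J$ be a free factor of $H$ with $k(J)=k$, and let $\psi$ be a return map with $\psi(J)\subset J$. Then $(J,\psi|J)$ has an envelope, and $\ex(\psi|J)\le kB+9k^2$.
\end{prop}

\begin{proof}
We use induction on $k$. The case $k\le1$ follows from (F3) and Proposition \ref{prop:one}. Let $k\ge2$, and write $\psi$ for $\psi|J$.

A \emph{representative} is a pair $(T,\Phi)$, where $T$ is a cocompact $J$-tree with trivial edge stabilizers and no global fixed point, and $\Phi$ is a $\psi$-equivariant map. One exists on a Grushko tree, because one-ended factors are mapped into one-ended factors. The vertex groups of a representative are free factors with $k(J_v)<k$ and $\sum_{v\in T/J}k(J_v)\le k$. It therefore suffices to construct an envelope and to find a representative with
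\begin{equation}\label{eq:goal}
\ex(\psi)\le\sum_v\ex(\psi_v)+9k.
\end{equation}
We shall often use that no nontrivial element of $J$ preserves a nondegenerate compact segment of $T$. Since $\psi$ is injective, it follows that an iterate of $\Phi$ never sends two distinct directions in the same $J$-orbit to one direction.

(1) \emph{An envelope exists, and \eqref{eq:tree} holds for every representative.} Choose one vertex from each orbit with nontrivial stabilizer. The map $\Phi$ induces a selfmap $v\mapsto v'$ of this finite set, with embeddings $J_v\to J_{v'}$. Choose a vertex $v_0$ in each cycle. By induction, the map of $J_{v_0}$ obtained by going around the cycle has an envelope $(K,\kappa)$.

For each $v$ whose forward orbit reaches $v_0$, let $K_v$ be a copy of $K$. Embed $J_v$ in $K_v$ by following the embeddings until the first arrival at $v_0$. Then $J_v\to J_{v'}$ extends to $K_v\to K_{v'}$: use $\kappa$ if $v=v_0$, and the identity otherwise. Replacing each $J_v$ by $K_v$ in the graph of groups gives an envelope of $(J,\psi)$. It acts on a tree with the same quotient graph and the same edge crossings as $T$. Lemmas \ref{lem:tree} and \ref{lem:envelope} now give \eqref{eq:tree} for $(T,\Phi)$.

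(2) \emph{Minimizing the growth rate.} Let $M(e,e')$ be the number of times $\Phi(e)$ crosses the orbit of $e'$. Call the spectral radius of $M$ the \emph{growth rate}. Projecting to the minimal subtree does not increase it.

Vertices of valence two can also be removed. Given $\mu$ greater than the growth rate, choose positive weights with $\sum_ew(e)M(e,e')\le\mu w(e')$. In each maximal chain of edges between branch points, keep an edge of least weight and collapse the others. Composing $\Phi$ with this collapse gives a map of the unsubdivided tree, and the retained weights show that its growth rate is at most $\mu$.

A minimal tree without vertices of valence two has at most $3k$ orbits of edges. The spectral radii of nonnegative integer matrices of this size form a closed discrete set. So the infimum $\lambda$ of all growth rates is attained on such a tree. After collapsing a maximal proper $\Phi$-invariant set of edge orbits, we may assume that $M$ is irreducible or zero.

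If $\lambda\le1$, then $M$ is zero or a permutation matrix. Subdivide the edges inverted by a lifting. Lemma \ref{lem:merge} gives \eqref{eq:goal}, since each preserved edge orbit contributes at most $3$.

From now on $\lambda>1$. Call a representative \emph{efficient} if $M$ is irreducible with spectral radius $\lambda$; vertices of valence two are allowed. Its tree is minimal, since otherwise projection would lower the growth rate. We use the Perron--Frobenius metric, in which $\Phi$ multiplies the lengths of paths by $\lambda$. Write $\vol(T)$ for the total length of $T/J$.

(3) \emph{Folding.} Take two segments of equal length issuing from a vertex, each inside an edge, whose translates have disjoint interiors. Identifying them equivariantly gives a \emph{fold} $p:T\to T'$. Suppose that $\Phi$ descends to a map $\Phi'$, and that the endpoints have finite forward orbits modulo $J$. As vertices of $T'$ we take the images of these orbits and of the old vertices.

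The iterated images of any segment of $T$ cross all edge orbits. So $\Phi'$ has an irreducible matrix, and it multiplies lengths by $\lambda$. Hence $(T',\Phi')$ is efficient, provided that $J$ fixes no point of $T'$. This condition holds if $\Phi$ factors through $p$, for otherwise $\psi(J)$ would be elliptic in $T$ and $\lambda$ would be $0$. Subdivision along a finite forward orbit also preserves efficiency.

\emph{All iterates of an efficient $\Phi$ are injective on edges.} Otherwise some $\Phi^i$ is not locally injective at a point $z$ of valence two. Choose the representative and $z$ with $i$ least, and subdivide along the forward orbit of $z$. If $i=1$, the images of the two edges at $z$ start with the same edge. Moving $\Phi(z)$ across this edge lowers some entries of an irreducible matrix, contrary to the minimality of $\lambda$.

If $i>1$, then $\Phi$ identifies the two directions at $\Phi^{i-1}(z)$ that come from $z$. By the choice of $i$, this point does not have valence two. Fold short segments in these directions that avoid the orbit of $z$ and end at iterated preimages of vertices; such preimages are dense. Then $p(z)$ has valence two, and $(\Phi')^{i-1}$ is not locally injective there. This contradicts the choice of $i$.

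(4) \emph{Nielsen paths.} A pair of distinct directions at a point is an \emph{illegal turn} if an iterate of $\Phi$ identifies them. A segment without illegal turns is \emph{legal}. By Step (3), $\Phi$ sends legal segments to legal segments.

Call $[x,y]$ an \emph{indivisible Nielsen path} (INP) of a lifting $s$ if $s$ fixes $x$, $y$ and no point between them. An INP has exactly one illegal turn. Indeed, it is not legal, and tightening its image does not reduce the number of illegal turns. So each maximal legal subsegment is covered by its own image and contains a fixed point. An INP therefore consists of two legal \emph{legs} $\alpha,\beta$ issuing from its illegal turn, with $s\alpha=\tau\alpha$ and $s\beta=\tau\beta$ for a segment $\tau$. Both legs have length $\ell=|\tau|/(\lambda-1)$. Parametrize them by arc length, and put $r_0=\ell(1-\lambda^{-1})$. Then $s\alpha(r)=s\beta(r)$ for $r\le r_0$, and
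\begin{equation}\label{eq:legs}
s\alpha(r)=\alpha(\lambda(r-r_0)),\qquad s\beta(r)=\beta(\lambda(r-r_0))\qquad(r\ge r_0).
\end{equation}
In particular, for $r<\ell$ an iterate of $\Phi$ identifies $\alpha(r)$ with $\beta(r)$.

We also have the bounded cancellation estimate
\begin{equation}\label{eq:bcc}
(\lambda-1)\ell=|\tau|\le\lambda\vol(T).
\end{equation}
To see it, rescale the domain by $\lambda$ and factor $\Phi$ into finitely many folds of edges in distinct orbits, followed by an embedding. A fold of length $d$ lowers the volume by $d$, and sends a segment into the $d$-neighbourhood of the segment joining the images of its endpoints.

Let $\cP(\Phi)$ be the set of $J$-orbits of pairs $(s,x)$ such that $s$ fixes $x$ and a direction at $x$. It is finite, since each such pair comes from a crossing of an edge by its own image. The endpoints of an INP give two elements of $\cP(\Phi)$. Call the INP \emph{linking} if these are different.

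Suppose that a fold identifies initial segments of $\alpha$ and $\beta$. Then $\Phi$ descends, by \eqref{eq:legs}. Arbitrarily long legal segments embed in $T'$, so $J$ fixes no point and $(T',\Phi')$ is efficient. Moreover, $\cP(\Phi)\to\cP(\Phi')$ is onto. Indeed, a direction fixed by a lifting has one or two preimages, and one of them is fixed unless the lifting exchanges them. Two preimages that are identified by an iterate of $\Phi$ cannot be exchanged. The only other pairs lie at the two ends of a translate of $[x,y]$. These are fixed by a conjugate of $s$, so an exchange would give an element of $J$ reversing that segment.

(5) \emph{The length of a linking INP.} Choose an efficient representative with $|\cP(\Phi)|$ least, and then with the least number of edge orbits. Consider a linking INP as above. Let $e_1,e_2$ be the first edges of $\alpha,\beta$, labelled so that $|e_1|\le|e_2|$.

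Suppose that $|e_1|>r_0$. Then $s(e_i)$ begins with $\tau e_i$, so $|e_i|\ge\ell$ for $i=1,2$. The translates of the legs have disjoint interiors. For an overlap would require an element of $J$ carrying $e_1$ to $e_2$ with the opposite orientation, and $\ell>|e_1|/2$; after applying an iterate of $\Phi$, we would get an element reversing a segment. So we can fold the whole of $\alpha$ with $\beta$. This lowers $|\cP(\Phi)|$, a contradiction.

Thus $|e_1|\le r_0$, and we fold $e_1$ with an initial segment of $e_2$. The two segments have the same $\Phi$-image, so the edges lie in different orbits, and no new vertices are needed. By our choice of representative, $|e_1|<|e_2|$ and $\cP(\Phi)\to\cP(\Phi')$ is bijective. The new representative again attains both minima. Legal segments remain legal, so every linking INP yields a linking INP. Its leg length drops by $|e_1|$ if its illegal turn is in the orbit of the folded turn, and is unchanged otherwise. The volume drops by $|e_1|$.

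Repeating this, we obtain trees $T_0=T,T_1,T_2,\dots$ in which our INP has leg length $\ell_j$, with $\ell_j-\vol(T_j)$ constant. Only finitely many irreducible matrices of the given size have spectral radius $\lambda$. So each edge carries a definite proportion of the volume, and $\vol(T_j)\to0$. By \eqref{eq:bcc}, also $\ell_j\to0$. Hence \emph{every linking INP has leg length $\vol(T)$}. The same holds in each $T_j$.

(6) \emph{All linking INPs join the same two elements of $\cP(\Phi)$.} Take a second linking INP, with lifting $s'$ and legs $\alpha',\beta'$. Its leg length in $T_j$ is $\vol(T_j)$. So at every stage its illegal turn is in the orbit of the folded turn. Translate it so that the two turns coincide in $T_0$, with $\alpha'$ starting like $\alpha$.

The turns then coincide in every $T_j$. Indeed, after a fold they share the direction of the rest of the longer edge. An element of $J$ carrying one turn to the other cannot send this direction to the other direction of an illegal turn. So it fixes this direction and is trivial. Consequently $\alpha(r)$ and $\alpha'(r)$ have the same image in $T_j$ for $\ell-\ell_j\le r\le\ell-\ell_{j+1}$.

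Choose $j$ with $\ell-\ell_j\le r_0<\ell-\ell_{j+1}$. The tree $T_j$ is obtained from $T$ by equivariantly identifying $\alpha(r)$ with $\beta(r)$ for $r\le\ell-\ell_j$. So $s$ factors through $T_j$. For $r$ slightly greater than $r_0$, \eqref{eq:legs} gives
$$s\alpha'(r)=s\alpha(r)=\alpha(\lambda(r-r_0))=\alpha'(\lambda(r-r_0))=s'\alpha'(r).$$
Two liftings differ by an element of $J$, so $s=s'$. The far endpoints of $\alpha$ and $\alpha'$ are therefore equal, or are joined by an INP of $s$ with legs shorter than $\ell$. By Step (5), such an INP is not linking. The same applies to $\beta$ and $\beta'$, which proves the assertion.

(7) \emph{The count.} Each crossing of an edge $e$ by $s(e)$ gives one fixed point in $e$. Group the terms of \eqref{eq:tree} according to the orbits of pairs $(s,x)$ with $sx=x$. A pair at a point of valence two contributes $0$ or $\pm1$. A pair at a branch point $v$ contributes $\ind(\psi_s|J_v)-d(s,v)$, where $d(s,v)$ is the number of orbits of directions at $v$ fixed by $s$. There are at most $6k$ orbits of directions at branch points, and each direction is fixed by at most one lifting. So the numbers $d(s,v)$ add up to at most $6k$.

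Any two fixed points of a lifting are joined by a chain of INPs. By Step (6), each class receives at most one orbit of pairs, except for at most one class, which receives two. Hence
$$\ex(\psi)\le\sum_v\ex(\psi_v)+6k+1,$$
and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
By (F2), we may assume that $G$ itself is toral relatively hyperbolic. Let $d$ be its rank. For any endomorphism $\phi$, the group $H=\phi^n(G)$ has $k(H)\le d$ by Grushko's theorem. Lemma \ref{lem:envelope} and Proposition \ref{prop:free} give
$$\ex(\phi)=\ex(\phi|H)\le dB+9d^2,$$
and this bound does not depend on $\phi$.
\end{proof}

\end{document}
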